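# Zero-entropy minimal Cantor systems are almost finite interval exchanges, up to one orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopez and Narbel stated that minimal shifts of zero entropy are conjugate to infinite interval exchanges, and proved that these exchanges are "almost finite" when the complexity is linear. We obtain almost finiteness from zero entropy alone. After one backward orbit is doubled, every zero-entropy minimal Cantor homeomorphism is conjugate to the natural compactification of a bijective interval exchange with two increasing branches. Its discontinuities lie on a single orbit and accumulate at no more than two points. We also determine when a one-sided shift is conjugate to an interval exchange with no modification. The critical exponent of complexity is 2, so the zero-entropy statement of Lopez and Narbel needs correction. Finally, their linear-complexity theorem holds unchanged for all minimal shifts of finite alphabet rank.

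## 1. Introduction

### Definitions

Let $I=[0,1)$, with Lebesgue measure $\lambda$. For a right-continuous map $T:I\to I$, let $\Delta=\Delta(T)$ be the closure in $I$ of the set formed by $0$ and the discontinuities of $T$. Following [LN], $T$ is an *interval exchange transformation* (IET) if $\lambda(\Delta)=0$, $T$ is a translation on each component of $I\setminus\Delta$, and $T$ is injective off the set of points at which $\Delta$ accumulates from the right. An IET is *almost finite* if:

- it is increasing on each piece of a finite partition into right-open intervals;
- $\Delta$ has finitely many accumulation points;
- $\Delta$ lies in finitely many full orbits.

Here $s,t$ have the same *full orbit* if $T^is=T^jt$ for some $i,j\ge0$.

A *shift* is a closed set $L\subset\mathcal A^{\mathbb N}$ invariant under the shift map $\sigma$, where $\mathcal A$ is a finite ordered alphabet. We order $L$ lexicographically. Write $[u]$ for the cylinder of $u$ in $L$, and $p_L(n)$ for the number of factors of length $n$. A factor is *left special* if it has at least two one-letter extensions to the left. The set $SP_L$ consists of the points with at least two $\sigma$-preimages in $L$; equivalently, all their prefixes are left special.

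Let $L$ be infinite and minimal, and let $\mu$ be an invariant probability measure. The map
$$\phi(z)=\mu\{y\in L:y\le z\}$$
identifies $L$ with the interval $[0,1]$ in which countably many points are doubled. Under this identification, $\sigma$ is the continuous extension of a right-continuous map $T_L:I\to I$, recalled in §2. This is the sense in which $L$ is conjugate to $T_L$ in [LN]. The question is when $T_L$ is an IET, and when it is almost finite.

### Previous results

Arnoux, Ornstein and Weiss [AOW] showed that every aperiodic measure-preserving transformation is measurably isomorphic to an infinite IET. Their theorem gives no finite monotonicity partition. Frank [Fr] gives explicit measurable models for recognizable substitutions and some $S$-adic systems.

The main statements of Lopez and Narbel [LN] are:

- **Theorem 1 of [LN].** If $L$ has zero topological entropy, then $T_L$ is an IET.
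- **Theorem 2 of [LN].** If $p_L(n)=O(n)$, then $T_L$ is an almost finite IET.

They prove that $\mu(SP_L)=0$ suffices for $T_L$ to be an IET, and they work under this hypothesis in [LN2]. I know of no extension of their second theorem beyond linear complexity.

On the symbolic side, zero-entropy systems have zero-entropy symbolic extensions [BFF]. For aperiodic zero-dimensional systems, these can be chosen to be isomorphisms for all invariant measures [Bu]. Zero-entropy systems also have extensions with no asymptotic pairs [DL], but such extensions cannot be infinite subshifts. Hochman [H] showed that every ergodic zero-entropy system is measurably isomorphic to a uniquely ergodic binary subshift in which each past has at most two futures. These results do not control the lexicographic order, on which almost finiteness depends.

### New results

Write $O(x)=\{f^jx:j\in\mathbb Z\}$.

**Theorem A.** *Let $f$ be a minimal homeomorphism of a Cantor set $X$, with zero topological entropy. Let $\xi,\eta\in X$ lie on different orbits. There are a minimal shift $L\subset\{0,1\}^{\mathbb N}$ and a factor map $\pi:(L,\sigma)\to(X,f)$ such that:*

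1. *$\pi^{-1}(x)$ has two points if $x=f^{-j}\xi$ for some $j\ge0$, and one point otherwise;*
2. *$SP_L$ is a single word.*

*Every $f$-invariant probability measure $\nu$ has a unique lift to $L$. The corresponding map $T=T_L$ is a minimal almost finite IET, and:*

3. *$T$ is a bijection of $I$, increasing on each of two intervals $[0,c)$ and $[c,1)$;*
4. *$\Delta(T)$ accumulates at no more than two points of $[0,1]$, and only from the left;*
5. *$\Delta(T)$ is contained in the full orbit of $0$;*
6. *there is a continuous bijection $h:X\setminus O(\xi)\to I$ with $hf=Th$ and $h_*\nu=\lambda$. It restricts to a homeomorphism from $X\setminus(O(\xi)\cup O(\eta))$ onto the complement of the full orbit of $0$.*

This gives the conclusion of Theorem 2 of [LN] under the hypothesis of their Theorem 1, at the cost of doubling one backward orbit of the invertible system. The doubling is unavoidable, and the numbers in (2)–(5) are optimal (see §5).

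**Corollary.**

(a) *A minimal Cantor homeomorphism has zero topological entropy if and only if it is a factor of an infinite minimal shift $L$ for which $T_L$ is almost finite.*

(b) *Every infinite minimal one-sided shift of zero entropy is a factor of a minimal shift $L$ satisfying (2)–(5), by a map that is an isomorphism for every invariant measure.*

(c) *Every ergodic zero-entropy automorphism of a nonatomic standard probability space is isomorphic to a minimal, uniquely ergodic IET satisfying (3)–(5).*

In particular, almost finite IETs can be mixing, unlike finite ones [Ka].

Next we consider conjugacy with no modification of the shift. An *IET model* of $(L,\mu)$ is an IET $T$ together with a continuous map $\theta:L\to[0,1]$ such that $\theta_*\mu=\lambda$, $\theta\sigma=T\theta$ almost everywhere, and $\theta^{-1}(\theta z)=\{z\}$ for all but countably many $z$. No compatibility with the lexicographic order is required.

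**Theorem B.** *Let $L$ be an infinite minimal shift with an invariant probability measure $\mu$.*

1. *The following are equivalent: $T_L$ is an IET; $(L,\mu)$ has an IET model; $\mu(SP_L)=0$.*
2. *These conditions hold if $\sum_n p_L(n)/n^3<\infty$.*
3. *They fail for some minimal, uniquely ergodic binary shift with $p_L(n)\le10n^2$ for all $n\ge1$.*

By part (3), **Theorem 1 of [LN] is false as stated**. The gap is in their lemma that zero entropy implies $\mu(SP_L)=0$. Zero entropy makes $\sigma$ injective on a set of full measure, but points in a set of positive measure may still have second preimages outside that set. Their Theorem 2 is unaffected, and it extends as follows.

**Theorem C.** *If an infinite minimal shift $L$ has finite alphabet rank, then $T_L$ is an almost finite IET, for every invariant probability measure and every order on the alphabet.*

The definition is recalled in §7. This class contains all minimal shifts of finite topological rank. Hence it contains all those with $\liminf p_L(n)/n<\infty$, and also some of superlinear complexity [DDMP].

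The coding in §3 is a variant of Krieger's marker method [Kr2], as used in the theory of symbolic extensions. The main new step is in §4, where we modify the coding so as to prescribe all lexicographically extremal words.

## 2. The map $T_L$

Apart from the notation, this section is due to [LN]. Let $L$ be infinite and minimal. Then $\sigma$ is onto, $\mu$ is nonatomic with full support, and $L$ has no isolated points.

Let $E^+$ be the set of maxima of cylinders, and $E^-$ the set of minima of cylinders. These sets are countable. They are disjoint because $L$ has no isolated points. Since $\sigma$ is increasing on each one-letter cylinder,
$$\sigma^{-1}E^\pm\subset E^\pm. \tag{2.1}$$

The map $\phi:L\to[0,1]$ is continuous, nondecreasing and onto, and $\phi_*\mu=\lambda$ [LN, §3]. For $z<z'$, we have $\phi(z)=\phi(z')$ exactly when no point lies between them. In that case $z\in E^+$ and $z'\in E^-$. Every point of $E^+$ other than $\max L$ has such an immediate successor.

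Thus $\phi$ restricts to an increasing bijection from $L^\circ=L\setminus E^+$ onto $I$. Its inverse is $\psi(t)=\max\phi^{-1}(t)$. By compactness, $\psi$ is right-continuous, and it is continuous at every point outside $\phi(E^-)$. By (2.1), $\sigma L^\circ\subset L^\circ$. Define
$$T_L=\phi\sigma\psi,\qquad I_u=\phi([u]\cap L^\circ).$$
Each $I_u$ is a right-open interval. The map $T_L$ is right-continuous, preserves $\lambda$, and is strictly increasing on each $I_a$, $a\in\mathcal A$. All its forward orbits are dense.

**Lemma 1.**

(a) *If $au$ is a factor, with $a\in\mathcal A$ and $u$ not left special, then $T_L$ is a translation on $I_{au}$.*

(b) *The accumulation points of $\Delta(T_L)$ lie in $\phi(\sigma^{-1}SP_L)$. Its other points lie in $\phi(E^-)$.*

(c) *If $\mu(SP_L)=0$, then $T_L$ is an IET.*

*Proof.* (a) We have $\sigma^{-1}[u]=[au]$. So $\sigma:[au]\to[u]$ is an increasing, measure-preserving bijection, and $\phi\sigma-\phi$ is constant on $[au]$.

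(b) If $t\notin\phi(\sigma^{-1}SP_L)$, then $\phi^{-1}(t)$ is covered by at most two cylinders as in (a). By compactness, they cover the preimage of a neighbourhood of $t$. Hence discontinuities do not accumulate at $t$. Both $0$ and all discontinuities lie in $\phi(E^-)$.

(c) By (b), $\lambda(\Delta)=0$. For a Borel set $B\subset L$, we have
$$B\subset\sigma^{-1}\sigma B\subset B\cup\sigma^{-1}SP_L,$$
so $\mu(\sigma B)=\mu(B)$. Therefore $T_L$ maps every interval in $I_a\setminus\Delta$ continuously and increasingly onto an interval of the same length. By continuity, it is a translation on each component of $I\setminus\Delta$.

Suppose two distinct points have the same image, and $\Delta$ accumulates from the right at neither. Then two disjoint intervals are translated onto the same interval, which contradicts the invariance of $\lambda$. ∎

## 3. A generator with one discontinuity

In §§3–4, $(X,f)$, $\xi$ and $\eta$ are as in Theorem A. Every forward orbit visits every nonempty open set, with uniformly bounded gaps. The first-return map to a nonempty clopen set is again a minimal Cantor homeomorphism.

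**Lemma 2.** *Let $F$ be a minimal homeomorphism of a Cantor set, and let $V$ be a clopen neighbourhood of a point $\xi$. For every sufficiently large $N$, there is a clopen set $U$ with $\xi\in U\subset V$ whose first-return times lie in $[N,3N]$.*

*Proof.* Take $N$ so large that any $N$ consecutive points of an orbit include a point of $V$. Choose a clopen set $B$ with $\xi\in B\subset V$ whose first-return time $r$ is everywhere at least $N$.

For $x\in B$, put $t_0=0$. As long as $r(x)-t_i>3N$, let $t_{i+1}$ be the least $t\ge t_i+N$ with $F^tx\in V$. Then $N\le t_{i+1}-t_i<2N$ and $r(x)-t_{i+1}>N$. The finite sequence $(t_i)$ is a locally constant function of $x$. The set $U$ of all the points $F^{t_i}x$ is therefore clopen, and it has the required return times. ∎

**Lemma 3.** *There are pairwise disjoint nonempty clopen sets $D_1,D_2,\ldots\subset X\setminus\{\xi\}$ and a locally constant function $g_0:X\setminus\{\xi\}\to\{0,1\}$ with the following properties. Every neighbourhood of $\xi$ contains all but finitely many $D_k$. On $D_k$, the function $g_0$ equals $k\bmod2$. Finally, with $H=\{\xi\}\cup\bigcup_kD_k$:*

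> **(S)** *For all $x\ne y$, there is $t\ge0$ such that $f^tx,f^ty\notin H$ and $g_0(f^tx)\ne g_0(f^ty)$.*

*Proof.* We construct clopen neighbourhoods $X=U_0\supset U_1\supset\cdots$ of $\xi$. Suppose $U_{k-1}$ is given. Let $F$ be its first-return map and $\rho$ its largest return time. Choose a clopen partition $\mathcal P_k$ of $X$ of mesh less than $1/k$, and a clopen neighbourhood $V\subset U_{k-1}$ of $\xi$ of diameter less than $1/k$.

Since the entropy is zero, for all large $N$ the partition
$$\mathcal Q_k=\bigvee_{j=0}^{3N\rho}f^j\mathcal P_k$$
has at most $2^\ell$ atoms, where $\ell=\lfloor(N-5)/2\rfloor$. Fix such an $N$ that is also large enough for Lemma 2, applied to $F$ and $V$. Let $U_k$ be the resulting set. Assign distinct binary codes of length $\ell$ to the atoms of $\mathcal Q_k$.

Let $x\in U_k$ have $F$-return time $r$, and let its atom have code $b_1\cdots b_\ell$. Label the points $x,Fx,\ldots,F^{r-1}x$ by the successive symbols of
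$$*\,*\,1\,1\,0\;b_1\,0\;b_2\,0\cdots b_\ell\,0\;0^{\,r-5-2\ell}. \tag{3.1}$$
This is a locally constant labelling of $U_{k-1}$. The starred points are those of $U_k$ and of $D_k:=F(U_k)$. Define $g_0$ to be $k\bmod2$ on $D_k$, and to be the label on $U_{k-1}\setminus(U_k\cup D_k)$. The latter set is disjoint from $H$. Since $\bigcap_kU_k=\{\xi\}$, it remains only to prove (S).

Suppose no time $t$ as in (S) exists for the pair $x,y$. Then there is $z\in\{0,1\}^{\mathbb N}$ with $z_t=g_0(f^tx)$ whenever $f^tx\notin H$, and $z_t=g_0(f^ty)$ whenever $f^ty\notin H$.

We show by induction that the forward orbits of $x$ and $y$ visit each $U_k$ at the same times. This is clear for $U_0$. Let $t_0<t_1<\cdots$ be their common visiting times to $U_{k-1}$. However the stars in a concatenation of blocks (3.1) are replaced by bits, the word $110$ occurs only in the displayed position. Hence
$$f^{t_i}x\in U_k\iff z_{t_{i+2}}z_{t_{i+3}}z_{t_{i+4}}=110\iff f^{t_i}y\in U_k.$$
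This completes the induction.

The first common visit to $U_k$ occurs at a time $t\le3N\rho$. The code following it can be read from $z$, so $f^tx$ and $f^ty$ lie in the same atom of $\mathcal Q_k$. Thus $x$ and $y$ lie in the same atom of $\mathcal P_k$. As $k$ is arbitrary, $x=y$. ∎

Call a function $g:X\setminus\{\xi\}\to\{0,1\}$ *admissible* if it is locally constant, agrees with $g_0$ outside $H$, and takes both values in every neighbourhood of $\xi$. A *$g$-name* of $x$ is a sequence $z\in\{0,1\}^{\mathbb N}$ such that
$$z_t=g(f^tx)\quad\text{whenever }f^tx\ne\xi.$$
The points $f^{-j}\xi$, $j\ge0$, have two names. All other points have one.

**Lemma 4.** *If $g$ is admissible, the set $L_g$ of all $g$-names is an infinite minimal shift. The map $\pi$ sending a name to its point is a well-defined factor map, and (1) and (2) of Theorem A hold. Moreover:*

> **(O)** *If $v$ is a prefix of a name of $x$, then every neighbourhood of $x$ contains a nonempty open set all of whose names begin with $v$.*

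*Proof.* The set of pairs $(x,z)$ such that $z$ is a name of $x$ is compact. By (S), its projection to the second coordinate is injective. So $L_g$ is compact, and $\pi$ is well defined and continuous. Clearly $\pi$ is onto and $\pi\sigma=f\pi$.

If $f^jx\ne\xi$ for all $0\le j<|v|$, then (O) follows from local constancy. Otherwise $f^jx=\xi$ for exactly one such $j$. In that case, intersect a small neighbourhood of $x$ with the open set $f^{-j}g^{-1}(v_j)$. The intersection is nonempty by admissibility.

Every forward orbit enters the open set given by (O), so $L_g$ is minimal. Finally, for $w\in L_g$, both $0w$ and $1w$ are names exactly when $f^{-1}\pi w=\xi$. Thus $SP_{L_g}$ consists of the unique name of $f\xi$. ∎

## 4. Prescribing the extremal words

**Proposition 5.** *There is an admissible $g$ such that, in $L_g$,*
$$E^+=\pi^{-1}O(\xi),\qquad E^-=\pi^{-1}O(\eta).$$

We will change $0$ to $1$ near a sparse sequence of points on the forward orbit of $\xi$, and $1$ to $0$ near a sparse sequence on the forward orbit of $\eta$. Each change keeps the previous point of its sequence locally extremal. It also forces the extremal name over one more clopen set onto the desired orbit.

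*Proof.* **Notation.** For odd $n$, put $\varepsilon_n=1$ and $o_n=\xi$. For even $n$, put $\varepsilon_n=0$ and $o_n=\eta$. Let $\le_n$ be the lexicographic order in which $\varepsilon_n$ is the larger letter. List the nonempty clopen subsets of $X$ as $C_1,C_2,\ldots$, so that each occurs with an odd index and with an even index.

We construct distinct members $B_n$ of the family $(D_k)$, clopen sets $A_n$, and points $s_n$ such that
$$s_n=f^{i_n}o_n\in A_n\subset B_n,\qquad g_0|_{B_n}=1-\varepsilon_n,\qquad 1\le i_n<i_{n+2}.$$
Put $k_n=i_{n+2}-i_n$, so that $f^{k_n}s_n=s_{n+2}$.

Let $g_n$ be obtained from $g_0$ by changing its value on $A_m$ to $\varepsilon_m$ for every $m\le n$. Let $g$ be obtained by making all these changes. Each $g_n$ agrees with $g_0$ near $\xi$ and is admissible. The function $g$ is also admissible, because the sets $A_m$ converge to $\xi$ and carry alternating values.

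**Construction.** Choose $B_1,B_2,s_1,s_2$ as above. Put $K_0=\emptyset$, $W_0=X$ and $R_0=1$. At the start of stage $n\ge1$ we have:

- $B_m$ and $s_m$ for $m\le n+1$, $A_m$ for $m<n$, and an integer $R_{n-1}$;
- a compact set $K_{n-1}$ containing none of $\xi,s_n,s_{n+1}$;
- a clopen neighbourhood $W_{n-1}$ of $\xi$, disjoint from $K_{n-1}$.

*Step 1.* Choose an unused member $B_{n+2}\subset W_{n-1}$ of $(D_k)$ on which $g_0=1-\varepsilon_n$. Choose $R_n\ge R_{n-1}$ such that every point visits $B_{n+2}$ at some time in $[0,R_n)$.

Let $v_n$ be the $\le_n$-greatest word of length $R_n$ that begins a $g_{n-1}$-name of a point of $C_n$. By (O) and minimality, there is a point $e_n=f^io_n\in C_n$, with $i>i_n$, whose $g_{n-1}$-name begins with $v_n$. Put
$$Z_n=\{f^je_n:0\le j<R_n\},$$
and choose $s_{n+2}\in Z_n\cap B_{n+2}$. The set $Z_n$ contains none of $\xi,s_n,s_{n+1}$.

*Step 2.* Put
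$$J_n=\{j\in\mathbb Z:-R_n\le j<k_n,\ j\ne0,\ f^js_n\ne\xi\}.$$
For $j\in J_n$, the point $f^js_n$ is none of $\xi,s_n,s_{n+1},s_{n+2}$. Hence every sufficiently small clopen neighbourhood $A_n\subset B_n$ of $s_n$ satisfies the following conditions.

- **(A1)** $A_n\cap(K_{n-1}\cup Z_n)=\emptyset$ and $f^{k_n}A_n\subset B_{n+2}$.
- **(A2)** For $j\in J_n$, the set $f^jA_n$ is disjoint from $A_n\cup\{\xi,s_{n+1},s_{n+2}\}$, and $g_{n-1}$ is constant on it.
- **(A3)** For $0\le j\le R_n$ and $m\le n$, the set $f^{-j}A_n$ is contained in $C_m$ or disjoint from it.

Fix such an $A_n$, and put
$$K_n=K_{n-1}\cup(Z_n\setminus\{s_{n+2}\})\cup\bigcup_{j\in J_n}f^jA_n.$$
This compact set contains none of $\xi,s_{n+1},s_{n+2}$. Here $s_{n+2}\notin K_{n-1}$ because $s_{n+2}\in W_{n-1}$.

*Step 3.* Choose a clopen neighbourhood $W_n\subset W_{n-1}$ of $\xi$, disjoint from $K_n$, and small enough to satisfy the following conditions.

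- **(W1)** For $0<|j|<R_n$, the set $f^jW_n$ is disjoint from $W_n$, and $g_{n-1}$ is constant on it.
- **(W2)** For $0\le j<R_n$, the set $f^{-j}W_n$ is contained in $C_n$ or disjoint from it.

This completes stage $n$.

**Consequences.** From now on, "name" means $g$-name. For $m>n$, the set $A_m$ misses $K_n$ by (A1). Together with (A1) and (A2) at stage $n$, this shows that $g=g_{n-1}$ on $Z_n\setminus\{s_{n+2}\}$ and on each $f^jA_n$, $j\in J_n$. At $s_{n+2}$, the value changes from $1-\varepsilon_n$ to $\varepsilon_n$. Also, $A_m\subset W_n$ for $m\ge n+3$. We obtain three facts.

- **(F1)** For $j\in J_n$, the function $g$ is defined and constant on $f^jA_n$.
- **(F2)** The first $R_n$ letters of the name of $e_n$ form a word $>_nv_n$.
- **(F3)** Outside $W_n\cup A_n\cup A_{n+2}$, we have $g\le_ng_{n-1}$ pointwise.

For (F3), the only remaining changes are on $A_{n+1}$, where $g$ takes the $\le_n$-smaller letter.

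Let $w_n$ be the name of $s_n$. It is unique because $i_n\ge1$.

**Claim 1.** *The word $w_n$ is the $\le_n$-greatest element of $\pi^{-1}B_n$.*

Let $z$ be a name of $x\in B_n$. If $x\notin A_n$, then $z$ begins with $1-\varepsilon_n$, so $z<_nw_n$. If $x\in A_n$, then $z$ and $w_n$ share their first $k_n$ letters by (F1). Moreover $\sigma^{k_n}w_n=w_{n+2}$, and $\sigma^{k_n}z\in\pi^{-1}B_{n+2}$ by (A1). Repeat the argument with $n+2,n+4,\ldots$. Either we reach a first difference, which gives $z<_nw_n$, or $z=w_n$. This proves the claim.

**Claim 2.** *If $z$ is the $\le_n$-greatest element of $\pi^{-1}C_n$, then $\pi z\in O(o_n)$.*

Put $x=\pi z$ and $R=R_n$. Since $e_n\in C_n$, (F2) gives
$$z_0\cdots z_{R-1}>_nv_n. \tag{4.1}$$

We first show that the segment $x,fx,\ldots,f^{R-1}x$ meets $A_n\cup A_{n+2}$. Suppose it does not.

If the segment also misses $W_n$, then by (F3) a $g_{n-1}$-name of $x$ dominates $z$ letter by letter on $[0,R)$, for the order $\le_n$. This contradicts (4.1) and the definition of $v_n$.

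Otherwise, by (W1), the segment meets $W_n$ at exactly one time $j$. By (W2), the point $y=f^{-j}\xi$ belongs to $C_n$. By (W1), $g_{n-1}(f^iy)=g_{n-1}(f^ix)$ for every $i\in[0,R)$ other than $j$. Take the $g_{n-1}$-name of $y$ that has $\varepsilon_n$ in position $j$. By (F3), it dominates $z$ letter by letter on $[0,R)$. This gives the same contradiction.

Thus $f^jx\in A_m$ for some $m\in\{n,n+2\}$ and some $j$ with $0\le j<R\le R_m$. Put $x'=f^{-j}s_m$. By (A3) at stage $m$, we have $x'\in C_n$. For $0\le i<j$, the points $f^ix$ and $f^ix'$ both lie in $f^{i-j}A_m$. So either $f^ix'=\xi$, or $g(f^ix')=z_i$ by (F1). Hence
$$z'=z_0\cdots z_{j-1}w_m$$
is a name of $x'$. Claim 1 gives $w_m\ge_n\sigma^jz$, so $z'\ge_nz$. By maximality, $z'=z$. Therefore $x=x'\in O(o_n)$, which proves the claim.

**Conclusion.** The sets $\pi^{-1}B_n$ are open. By Claim 1, $w_n\in E^+$ for odd $n$ and $w_n\in E^-$ for even $n$. Since $i_n\to\infty$, every word over $O(\xi)$ is sent by a power of $\sigma$ to some $w_n$ with $n$ odd. The same holds for $O(\eta)$ with $n$ even. By (2.1),
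$$\pi^{-1}O(\xi)\subset E^+,\qquad\pi^{-1}O(\eta)\subset E^-.$$

Now suppose $\pi z\notin O(\xi)$. Then $\pi^{-1}(\pi z)=\{z\}$. By compactness, every cylinder containing $z$ contains $\pi^{-1}C$ for some clopen neighbourhood $C$ of $\pi z$. If $z\in E^+$, it is therefore the maximum of some $\pi^{-1}C$, contrary to Claim 2. This proves $E^+=\pi^{-1}O(\xi)$.

If $z\in E^-$, then $z\notin E^+$, so $\pi z\notin O(\xi)$. The same argument shows that $z$ is the minimum of some $\pi^{-1}C$. Claim 2 gives $\pi z\in O(\eta)$. ∎

## 5. Proof of Theorem A

Take $L=L_g$ from Proposition 5. Lemma 4 gives (1) and (2). Write $SP_L=\{w\}$.

We have $L^\circ=\pi^{-1}(X\setminus O(\xi))$. The map $\pi$ is closed and is injective on this full preimage. So it restricts to a homeomorphism $L^\circ\to X\setminus O(\xi)$. Since $\nu$ is nonatomic, it has a unique lift $\mu$, which is invariant and carried by $L^\circ$. Lemma 1(c) shows that $T=T_L$ is an IET. It is minimal and increasing on $I_0$ and on $I_1$.

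Put $h=\phi\circ\pi^{-1}$ on $X\setminus O(\xi)$. This is a continuous bijection onto $I$, with $hf=Th$ and $h_*\nu=\lambda$. In particular $T$ is bijective, which proves (3).

The set $\phi(E^-)=h(O(\eta))$ is a single $T$-orbit, and it contains $0=\phi(\min L)$. The inverse $h^{-1}=\pi\psi$ is continuous outside this orbit. This proves (6).

By Lemma 1(b), $\Delta(T)$ can accumulate only at $\phi(0w)$ and $\phi(1w)$. The words $0w$ and $1w$ lie over $\xi$, so they belong to $E^+$. Suppose $t=\phi(aw)<1$, with $a\in\{0,1\}$. Then $\psi(t)$ is the successor of $aw$ and belongs to $E^-$. Thus $t\in\phi(E^-)$, and Lemma 1(b) gives (5).

For such $t$ we also have $\psi(t)\notin\{0w,1w\}$. By Lemma 1(a), $T$ is a translation on a right neighbourhood of $t$. This proves (4). ∎

*Proof of the Corollary.* (a) One direction is Theorem A. The other follows from Lemma 6(b) below, since entropy does not increase under factor maps.

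(b) Apply Theorem A to the two-sided shift with the same language, and then forget the negative coordinates. For a zero-entropy invariant measure, these coordinates are almost surely determined by the nonnegative ones. So both maps are measure isomorphisms.

(c) By the Jewett–Krieger theorem [J, Kr1], the system is isomorphic to a minimal, uniquely ergodic Cantor homeomorphism. This homeomorphism has zero topological entropy by the variational principle. Apply Theorem A. Every $T$-invariant probability measure pulls back under $h$ to an $f$-invariant one, so $T$ is uniquely ergodic. ∎

**Optimality.** An infinite minimal shift has left special factors of every length, so $SP_L\ne\emptyset$. Any factor map onto an invertible system identifies the preimages of a point of $SP_L$. It is therefore non-injective over a whole backward orbit. Hence (1) and (2) cannot be improved.

An increasing measure-preserving map of $I$ is the identity, so two branches are needed in (3). The count in (5) is clearly minimal.

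For (4), a mixing system requires infinitely many discontinuities [Ka]. Suppose a monotone sequence of jumps occurs in one increasing branch. The image of some other branch meets infinitely many of the resulting gaps, and it must jump over the parts of the first image between them. So jumps accumulate from the same side in two different branches. This gives two distinct accumulation points.

## 6. Proof of Theorem B

### The criterion

**Lemma 6.** *Let $L$ be an infinite minimal shift with an invariant probability measure $\mu$.*

(a) *If $(L,\mu)$ has an IET model, then $\mu(SP_L)=0$.*

(b) *If $T_L$ is almost finite, then $SP_L$ is countable and $L$ has zero topological entropy.*

Part (a) extends a lemma of [LN] on codings of piecewise increasing IETs.

*Proof.* Let $(T,\theta)$ be a model. The set $G=T(I\setminus\Delta)$ has full measure. We claim that $SP_L\cap\theta^{-1}G$ is countable, which proves (a).

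Let $w\in SP_L$ and suppose $\theta w=Tt$, with $t\in I\setminus\Delta$. Let $J\subset I\setminus\Delta$ be an open interval containing $t$. Then $TJ$ is an open interval of the same length. The open set $V=\sigma^{-1}\theta^{-1}(TJ)$ has measure $\lambda(J)$. It contains almost all of $\theta^{-1}J$, which has the same measure. So the open set $V\setminus\theta^{-1}\overline J$ is null, and hence empty.

Shrinking $J$, we see that all preimages of $w$ lie in $\theta^{-1}(t)$. Only countably many points belong to non-singleton fibres of $\theta$, and the claim follows.

For (b), take $(T,\theta)=(T_L,\phi)$. The set $\Delta$ is countable. Since $\sigma$ is onto, the complement of $\phi^{-1}G$ lies in the countable set $\sigma(E^+\cup\phi^{-1}\Delta)$. By the claim, $SP_L$ is countable. It is therefore null for every invariant probability measure. For each such measure, $z_0$ is almost surely determined by $z_1z_2\cdots$, so the entropy is zero. The variational principle completes the proof. ∎

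If $T_L$ is an IET, then $(T_L,\phi)$ is a model. So Lemmas 1(c) and 6(a) prove Theorem B(1).

### Complexity below the critical exponent

Assume $\sum_np_L(n)/n^3<\infty$. Since $p_L$ is nondecreasing, $\sum_kp_L(2^k)4^{-k}<\infty$.

Let $c(n)$ be the number of length-$n$ prefixes of points of $SP_L$. This function is nondecreasing, and $c(n)\le p_L(n+1)-p_L(n)$. Hence $nc(n)\le p_L(2n)$.

Let $G_n$ be the set of points whose length-$n$ prefix has no period at most $n/4$. For such a prefix $u$, the sets $\sigma^{-j}[u]$, $0\le j\le n/4$, are disjoint. Thus $\mu[u]\le4/n$, and
$$\mu(SP_L\cap G_n)\le\frac{4c(n)}n\le\frac{4p_L(2n)}{n^2}.$$
By the Borel–Cantelli lemma, almost every $z\in SP_L$ lies in only finitely many of the sets $G_{2^k}$.

No point of $L$ has this property. Suppose $z$ does, and let $r_k$ be the least period of its prefix of length $2^k$. Then $r_k\le2^{k-2}$ for large $k$. That prefix has periods $r_k$ and $r_{k+1}$, whose sum is less than its length. By the Fine–Wilf theorem [FW], their greatest common divisor is also a period. Thus $r_k$ divides $r_{k+1}$.

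The prefix of length $2^{k+1}$ repeats its first $r_{k+1}$ letters, so it too has period $r_k$. Hence $r_k$ is eventually constant and $z$ is periodic, a contradiction. Therefore $\mu(SP_L)=0$, which proves Theorem B(2).

### A counterexample of quadratic complexity

The construction is in the style of Toeplitz sequences with a positive density of holes. We define binary words $u_k$ of length $P_k$, with sets $M_k$ of marked positions at which $u_k$ has the letter $0$. Put $h_k=|M_k|$. For $i\in M_k$, the *variant* $u_k^{(i)}$ is obtained by changing the letter in position $i$ to $1$.

Start with $u_0=0$, with its only position marked. Define
$$F_k=u_k\Big(\prod_{i\in M_k}u_k\,u_k^{(i)}\Big)u_k,\qquad m_k=2^{k+2}(2h_k+2),\qquad u_{k+1}=F_k\,u_k^{\,m_k}.$$
Let $M_{k+1}$ consist of the marked positions in the last $m_k$ copies of $u_k$. Since $|F_k|=(2h_k+2)P_k$,
$$\frac{h_k}{P_k}=\prod_{j=0}^{k-1}\frac{2^{j+2}}{2^{j+2}+1}\ge1-\sum_{j\ge0}2^{-j-2}=\frac12. \tag{6.1}$$
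Let $L$ be the orbit closure of the infinite word $u=\lim u_k$.

Call $u_k$ and its variants *$k$-blocks*. Every $(k+1)$-block is a concatenation of $k$-blocks that starts with $u_k$ and has no two adjacent variants. It follows that, for every $k$, the word $u$ is a concatenation of $k$-blocks with no two adjacent variants.

*Minimality and unique ergodicity.* Each $u_k$ occurs in $u$ with bounded gaps, so $L$ is minimal. Write $|u_k|_v$ for the number of occurrences of a word $v$ in $u_k$. Every $k$-block differs from $u_k$ in at most one letter. So the number of occurrences of $v$ in any factor of length $n$ is
$$n\,\frac{|u_k|_v}{P_k}+O\Big(\frac{n|v|}{P_k}+P_k\Big),$$
with an absolute implied constant. Dividing by $n$, and letting first $n$ and then $k$ tend to infinity, shows that frequencies exist uniformly. Thus $L$ has a unique invariant probability measure, given by $\mu[v]=\lim_k|u_k|_v/P_k$.

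*Left special words.* Let $i\in M_k$ with $i+n<P_k$, counting positions from $0$. The word in positions $i+1,\ldots,i+n$ is preceded by $0$ in $u_k$ and by $1$ in $u_k^{(i)}$. Both blocks occur in $u_{k+1}$, so this word is left special. By (6.1), the cylinders of the left special words of length $n$ have total measure at least $1/2$. Their unions decrease to $SP_L$, so
$$\mu(SP_L)\ge\tfrac12.$$
In particular $\sigma$ is not injective on $L$, so the minimal shift $L$ is infinite.

*Complexity.* Suppose $P_k\le n<P_{k+1}$. A factor of length $n$ lies in two consecutive $(k+1)$-blocks, at most one of which is a variant. So it is obtained from a window of the periodic word $(F_ku_k^{m_k})^\infty$ by changing at most one letter, and that letter lies outside the copies of $F_k$. There are three kinds of window.

- Windows inside $F_k$ give at most $|F_k|\le4P_k^2\le4n^2$ words, and they are not changed.
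- Windows inside $u_k^{m_k}$ give at most $P_k\le n$ words.
- The remaining windows cross one of the two junctions in a period, and give at most $2n$ words.

Each word of the last two kinds yields at most $n+1$ factors. Therefore
$$p_L(n)\le4n^2+3n(n+1)\le10n^2.$$
This proves Theorem B(3). ∎

Parts (2) and (3) determine the critical exponent. They do not decide whether $p_L(n)=o(n^2)$ is sufficient.

## 7. Proof of Theorem C

Let $\widehat L$ be the two-sided shift with the same language as $L$. We say that $L$ has *finite alphabet rank* if $\widehat L$ is the $S$-adic subshift generated by an everywhere growing sequence of morphisms whose alphabets satisfy $K:=\liminf|\mathcal A_n|<\infty$. We use two published facts about such shifts.

1. After passing to a subsequence, there are morphisms $\tau_n:\mathcal A_n^+\to\mathcal A^+$ and subshifts $Y_n\subset\mathcal A_n^{\mathbb Z}$ with
$$|\mathcal A_n|\le K,\qquad\min_a|\tau_n(a)|\to\infty,\qquad\widehat L=\bigcup_{j\in\mathbb Z}\sigma^j\tau_n(Y_n).$$
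See [BSTY, Lemma 4.2].
2. The set $SP_L$ is finite. This is due to Espinoza and Maass [EM]. It is stated in [E, §2] as the bound $144K^7$ on the number of right asymptotic tails, which are exactly the points of $SP_L$.

By the second fact and Lemma 1, $T_L$ is a piecewise increasing IET, and $\Delta(T_L)$ has finitely many accumulation points. All other points of $\Delta(T_L)$ lie in $\phi(E^-)$. Now $E^-\subset L^\circ$, and $\phi$ conjugates $\sigma|_{L^\circ}$ to $T_L$. So it suffices to show that $E^-$ meets at most $K^2$ full orbits of $\sigma$.

Take $K^2+1$ points $z^i=\min[v_i]$ of $E^-$. Choose $n$ so that, with $\tau=\tau_n$, every word $\tau(a)$ is longer than every $v_i$. By the first fact, we can write
$$z^i=s_i\,\tau(b_i)\,\tau(y^i),$$
where $a_i,b_i\in\mathcal A_n$, the word $s_i$ is a suffix of $\tau(a_i)$, and $a_ib_iy^i$ is the right half of a point of $Y_n$.

There are indices $i\ne j$ with $(a_i,b_i)=(a_j,b_j)$. The word $s_i\tau(b_i)\tau(y^j)$ then belongs to $L$ and begins with $v_i$. Since $z^i$ is the minimum of $[v_i]$, we get $\tau(y^i)\le\tau(y^j)$. Exchanging $i$ and $j$ gives equality. Thus $z^i$ and $z^j$ lie in the same full orbit. ∎

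## References

[AOW] P. Arnoux, D. Ornstein, B. Weiss, *Cutting and stacking, interval exchanges and geometric models*, Israel J. Math. 50 (1985).

[BFF] M. Boyle, D. Fiebig, U. Fiebig, *Residual entropy, conditional entropy and subshift covers*, Forum Math. 14 (2002).

[BSTY] V. Berthé, W. Steiner, J. Thuswaldner, R. Yassawi, *Recognizability for sequences of morphisms*, Ergodic Theory Dynam. Systems 39 (2019).

[Bu] D. Burguet, *Embedding asymptotically expansive systems*, arXiv:1504.06559.

[DDMP] S. Donoso, F. Durand, A. Maass, S. Petite, *Interplay between finite topological rank minimal Cantor systems, S-adic subshifts and their complexity*, Trans. Amer. Math. Soc. 374 (2021); arXiv:2003.06328.

[DL] T. Downarowicz, Y. Lacroix, *Topological entropy zero and asymptotic pairs*, Israel J. Math. 189 (2012).

[E] B. Espinoza, *Symbolic factors of S-adic subshifts of finite alphabet rank*, Ergodic Theory Dynam. Systems 43 (2023); arXiv:2008.13689.

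[EM] B. Espinoza, A. Maass, *On the automorphism group of minimal S-adic subshifts of finite alphabet rank*, Ergodic Theory Dynam. Systems 42 (2022); arXiv:2008.05996.

[Fr] N. P. Frank, *Flow views and infinite interval exchange transformations for recognizable substitutions*, arXiv:2103.07997.

[FW] N. Fine, H. Wilf, *Uniqueness theorems for periodic functions*, Proc. Amer. Math. Soc. 16 (1965).

[H] M. Hochman, *On notions of determinism in topological dynamics*, Ergodic Theory Dynam. Systems 32 (2012); arXiv:0901.3606.

[J] R. Jewett, *The prevalence of uniquely ergodic systems*, J. Math. Mech. 19 (1970).

[Ka] A. Katok, *Interval exchange transformations and some special flows are not mixing*, Israel J. Math. 35 (1980).

[Kr1] W. Krieger, *On unique ergodicity*, Proc. Sixth Berkeley Symposium, vol. II (1972).

[Kr2] W. Krieger, *On the subsystems of topological Markov chains*, Ergodic Theory Dynam. Systems 2 (1982).

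[LN] L.-M. Lopez, P. Narbel, *Infinite interval exchange transformations from shifts*, Ergodic Theory Dynam. Systems 37 (2017); arXiv:1506.06683.

[LN2] L.-M. Lopez, P. Narbel, *Non-injectivity of infinite interval exchange transformations and generalized Thue–Morse sequences*, arXiv:2304.09523.
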